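\documentclass[12pt]{extarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\ord}{\operatorname{ord}}

\title{On the uniqueness of the MNT cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known families of cycles of prime-order pairing-friendly elliptic curves all consist of MNT curves, whose embedding degrees are $4$ and $6$. Earlier impossibility results treat a few pairs of embedding degrees, or one known family of curves at a time. We prove a uniqueness theorem that covers all embedding degrees and also families that have not been discovered.

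Suppose that infinitely many $2$-cycles with embedding degrees $(k_1,k_2)$ have field sizes $(p,q)$ on one irreducible algebraic curve, as happens for every polynomial or Pell-type parametrization. We show that they are MNT cycles, unless the trace is $o(\sqrt p)$ along the family. The proviso is unnecessary when $\mu(k_1)/\varphi(k_1)+\mu(k_2)/\varphi(k_2)\neq0$. We also show that a polynomial family of cycles of any length, assembled from MNT curves, Freeman curves and arbitrary complete prime-order families with trace of full degree, consists of MNT curves. The main new ingredient is an integrality theorem for the limit of $t^2/p$, where $t$ is the trace.
\end{abstract}

\section{Introduction}

An \emph{$m$-cycle of elliptic curves} consists of curves $E_i/\F_{q_i}$ over prime fields, indexed by $i\in\Z/m\Z$, with $\#E_i(\F_{q_i})=q_{i+1}$. It is a \emph{$(k_1,\dots,k_m)$-cycle} if $E_i$ has embedding degree $k_i$, that is, if $q_i$ has order $k_i$ modulo $q_{i+1}$. Cycles were studied by Silverman and Stange \cite{ss}. Cycles with small embedding degrees allow the recursive composition of pairing-based proofs \cite{bctv}.

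The basic example comes from the curves of Miyaji, Nakabayashi, and Takano (MNT) \cite{mnt,kt}. Whenever
\begin{equation}\label{eq:mnt}
p=c^2+1\,,\qquad q=c^2-c+1
\end{equation}
are primes larger than $3$, they are the field sizes of a $(6,4)$-cycle. These embedding degrees are too small to be efficient at current security levels, and Chiesa, Chua, and Weidner \cite{ccw} began the search for alternatives. They classified the cycles of MNT curves and excluded the embedding degrees $(5,10)$, $(8,8)$ and $(12,12)$. They asked what happens for higher embedding degrees, where their method stops working.

Later work on prime-order curves starts from a given family. Bell\'es-Mu\~noz, Jim\'enez Urroz, and Silva \cite{bus} found a strong necessary condition for a polynomial family to produce $2$-cycles, and showed that the known families yield nothing new. Novotn\'y \cite{nov} proved further results of this kind. No classification of prime-order families is available (see \cite{okano,sha} for partial results), so this approach leaves open whether some other family could replace \eqref{eq:mnt}. There are relaxed cycles that use extension fields or higher dimensions \cite{scn,ck2}, but they either have an embedding degree equal to $1$ or reuse the primes \eqref{eq:mnt}. A large computation of Costello and Korpal \cite{ck1} also singles out the pair $(4,6)$.

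This paper addresses the question: \emph{is the MNT family the only one?} To make the question precise, we keep only the numerical conditions that a cycle imposes.

\begin{definition}\label{def:family}
Let $m\ge2$ and $k_1,\dots,k_m\geq3$. A \emph{numerical $(k_1,\dots,k_m)$-cycle} is a tuple of positive integers $(q_1,\dots,q_m)$ such that, for all $i\in\Z/m\Z$,
\[
q_{i+1}\mid\Phi_{k_i}(q_i)\quad\text{and}\quad t_i^2\le4q_i\,,\qquad\text{where } t_i=q_i+1-q_{i+1}\,.
\]
An \emph{algebraic family} is an infinite set of numerical $(k_1,\dots,k_m)$-cycles that lies on an irreducible algebraic curve in $\C^m$. It is a \emph{polynomial family} if its members are values at integers of fixed polynomials $q_1(x),\dots,q_m(x)\in\Q[x]$.
\end{definition}

Here $\Phi_k$ is the $k$-th cyclotomic polynomial. Algebraic families include those given by polynomials, as in \cite{fst}, and those given by the solutions of a Pell equation. We require neither that the $q_i$ be prime nor that the CM discriminants be small, so our results apply in particular when these conditions hold. We call a numerical $2$-cycle \emph{MNT} if, up to order, it has the form \eqref{eq:mnt} with $c\in\Z$.

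\subsection{Overview of results}

Put $\tau_k=\mu(k)/\varphi(k)$. This is the mean of the primitive $k$-th roots of unity. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\cF$ be an algebraic family of numerical $(k_1,k_2)$-cycles $(p,q)$, and let $t=p+1-q$. Assume at least one of the following.
\begin{enumerate}
\item[(a)] The ratio $t^2/p$ does not tend to $0$ along $\cF$.
\item[(b)] $\tau_{k_1}+\tau_{k_2}\neq0$.
\item[(c)] $\cF$ is polynomial, and either $\deg t$ divides $\deg p$ or all roots of $t-1$ are real.
\end{enumerate}
Then $\{k_1,k_2\}=\{4,6\}$ and every member of $\cF$ is MNT.
\end{theorem}

For a polynomial family, (a) says that the trace has \emph{full degree}, $\deg t=\frac12\deg p$. The MNT, Freeman, and Barreto--Naehrig families all have this property. Condition (b) involves only the embedding degrees. It holds, for example, if exactly one of $k_1,k_2$ is squarefree, or if $k_1=k_2$ is squarefree. Theorem~\ref{thm:main} is not a complete classification, since it leaves open the families that violate all three conditions.

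The proof and the other results are arranged as follows.

\begin{enumerate}
\item We show that in a family of any length, $4\sum_i\tau_{k_i}$ is the sum of the limiting values of $t_i^2/q_i$, averaged over the points at infinity (Section~\ref{sec:identity}). So large embedding degrees force these limits to be small.

\item We show that for $2$-cycles the limit of $t^2/p$ is an algebraic integer (Section~\ref{sec:integrality}). So it cannot be small without being zero. This is the main step, and Theorem~\ref{thm:main} follows in Section~\ref{sec:two}.

\item We deduce that on any fixed plane curve, non-MNT $2$-cycles with $|t|\geq\varepsilon\sqrt p$ have an embedding degree $\gg\log p$. Under Vojta's conjecture, there are only finitely many such cycles for each pair $(k_1,k_2)$, whether or not they lie in a family (Section~\ref{sec:consequences}).

\item We prove uniqueness for polynomial families of \emph{arbitrary length} that are assembled from MNT curves, Freeman curves, and any complete prime-order families with trace of full degree (Section~\ref{sec:long}).

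\item We give a short proof that no cycle of any length or size mixes MNT, Freeman, and Barreto--Naehrig curves (Section~\ref{sec:known}). This is the fifth open problem of \cite{ccw}, and it overlaps with the results on $2$-chains in \cite{nov}.
\end{enumerate}

\subsection{Open problems}

\begin{enumerate}
\item Does Theorem~\ref{thm:main} hold with none of the assumptions (a)--(c)? A polynomial counterexample would have $\tau_{k_1}=-\tau_{k_2}$ and $3\le\deg t<\frac12\deg p$. The smallest degrees that we do not exclude are $\deg p=8$ and $\deg t=3$.
\item Are the limits of $t_i^2/q_i$ integers in every polynomial family of longer cycles? If so, Proposition~\ref{prop:long} would apply whenever all traces have full degree.
\item Can Corollary~\ref{cor:vojta} be proved without Vojta's conjecture?
\end{enumerate}

\section{Preliminaries}

\subsection{Cycles and known families}

Throughout we write
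\[
c_i=q_i-q_{i+1}=t_i-1\,.
\]
The conditions of Definition~\ref{def:family} are equivalent to $q_{i+1}\mid\Phi_{k_i}(c_i)$ and $|\sqrt{q_i}-\sqrt{q_{i+1}}|\le1$. By Hasse's theorem, the field sizes of a $(k_1,\dots,k_m)$-cycle satisfy them. Requiring $k_i\ge3$ discards only finitely many pairs of primes $(q_i,q_{i+1})$. Indeed, if these primes are odd and $k_i\le2$, then $q_{i+1}$ divides one of the odd numbers $c_i\pm1$, so $q_{i+1}\le2\sqrt{q_{i+1}}+2$.

Table~\ref{tab:known} lists the prime-order families of \cite{mnt,freeman,bn}.

\begin{table}[ht]
\caption{Known prime-order families, with $x\in\Z$.}\label{tab:known}
\begin{center}\small
\begin{tabular}{|l|c|c|c|c|}
\hline
& $k$ & field size $q$ & number of points & $\lim t^2/q$\\\hline
MNT3 & 3 & $12x^2-1$ & $12x^2-6x+1$ & 3\\
MNT4 & 4 & $x^2+x+1$ & $x^2+1$ & 1\\
MNT6 & 6 & $4x^2+1$ & $4x^2+2x+1$ & 1\\
Freeman & 10 & $25x^4+25x^3+25x^2+10x+3$ & $q-(10x^2+5x+2)$ & 4\\
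BN & 12 & $36x^4+36x^3+24x^2+6x+1$ & $q-6x^2$ & 1\\\hline
\end{tabular}
\end{center}
\end{table}

For $j\ge1$, let $\tau_k(j)$ be the mean of $\zeta^j$ over the primitive $k$-th roots of unity $\zeta$. Then $\tau_k(j)=\tau_{k/\gcd(k,j)}$. We will use that
\begin{equation}\label{eq:tau}
\tau_6=\tfrac12\,,\qquad\tau_{10}=\tfrac14\,,\qquad\tau_k\le\tfrac16\quad\text{for all other }k\ge3\,.
\end{equation}

\subsection{Parametrizing a family}

We use Siegel's theorem in the following form \cite[Chapter 7]{serre}. If an absolutely irreducible affine curve over $\Q$ has infinitely many integral points, then its smooth projective model has genus $0$ and at most two points at infinity.

\begin{lemma}\label{lem:param}
Let $\cF$ be an algebraic family. There are functions $q_1,\dots,q_m\in\Q(x)$, an integer $n\ge1$, and a set $\Sigma\subset\PP^1(\R)$ consisting of one rational point or two conjugate quadratic points, with the following properties.
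\begin{enumerate}
\item[(i)] All but finitely many members of $\cF$ are values of $(q_1,\dots,q_m)$ at rational points.
\item[(ii)] The functions $q_i$ and $\Phi_{k_i}(c_i)/q_{i+1}$ have no poles outside $\Sigma$.
\item[(iii)] At each point of $\Sigma$, every $q_i$ has a pole of order $n$, and every $c_i$ has pole order at most $n/2$.
\end{enumerate}
For a polynomial family we may take the given polynomials and $\Sigma=\{\infty\}$.
\end{lemma}

\begin{proof}
The quotients $w_i=\Phi_{k_i}(c_i)/q_{i+1}$ are integers on $\cF$. In the polynomial case, division with remainder shows that they are polynomials, which gives (ii).

In general, let $Z$ be the Zariski closure of the points $(q_1,\dots,q_m,w_1,\dots,w_m)\in\Z^{2m}$. It is an absolutely irreducible curve over $\Q$. By Siegel's theorem its smooth projective model has genus $0$. This model has rational points, so it is $\PP^1$ over $\Q$. Let $\Sigma$ be the set of poles of the coordinates. It is Galois-stable and has at most two elements, and (i) and (ii) hold.

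Suppose that $\Sigma$ consists of two rational points. Choose $u\in\Q(x)$ of degree one with its zero and its pole at these points. Both $u$ and $1/u$ are integral over $\Q[Z]$. Hence, for some integer $M\geq1$, both $Mu$ and $M/u$ are integral over the ring generated over $\Z$ by the coordinates. They take integer values at the points in (i), and their product is $M^2$. This leaves finitely many values for $u$, a contradiction. So $\Sigma$ is a single Galois orbit.

In both cases, the Hasse bound shows that along $\cF$ all $q_i$ tend to infinity, the ratios $q_i/q_j$ tend to $1$, and the ratios $c_i^2/q_i$ stay bounded. The parameters of the members accumulate at some $\sigma\in\PP^1(\R)$. Then $\sigma\in\Sigma$ and (iii) holds at $\sigma$. It also holds at the conjugate of $\sigma$, which is real.
\end{proof}

We fix such a parametrization whenever we consider a family. Let $\cO\subset\Q(x)$ be the ring of functions with no poles outside $\Sigma$. For nonzero $f\in\cO$, let $\deg f$ be its pole order at any point of $\Sigma$. Then $f$ has $|\Sigma|\deg f$ zeros, and $f$ is constant if $\deg f=0$. For $\sigma\in\Sigma$ put
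\[
a_i(\sigma)=\frac{c_i^2}{q_i}(\sigma)\in\R\,.
\]
For fixed $i$, these numbers are permuted by the Galois group. They are nonzero exactly when $\deg c_i=n/2$. Every limit point of $t_i^2/q_i$ along $\cF$ is one of them.

\begin{lemma}\label{lem:zeros}
At each zero of $q_{i+1}$, the common value of $c_i$ and $q_i$ is a primitive $k_i$-th root of unity. If zeros are counted with multiplicity, all such roots occur equally often. In particular $c_i$ is not constant and $q_{i+1}$ has no real zero. If $n$ is even, as it is for a polynomial family, then every $q_i$ is positive on $\PP^1(\R)\setminus\Sigma$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:param}(ii). The product $\prod(T-c_i(P))$ over the zeros $P$ of $q_{i+1}$ lies in $\Q[T]$, so it is a power of $\Phi_{k_i}$. Its roots are not real because $k_i\ge3$. Finally, a real rational function with no real zeros and with poles of even order has constant sign, and $q_i$ is positive on $\cF$.
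\end{proof}

\section{A trace identity for families of cycles}\label{sec:identity}

The relation $\sum_i c_i=0$ was used in \cite{ccw} to exclude cycles of Freeman curves and cycles of Barreto--Naehrig curves. In this section we combine it with the residue theorem.

\begin{proposition}\label{prop:identity}
Every algebraic family of numerical $(k_1,\dots,k_m)$-cycles satisfies
\begin{equation}\label{eq:identity}
\sum_{i=1}^m\tau_{k_i}=\frac1{4|\Sigma|}\sum_{\sigma\in\Sigma}\sum_{i=1}^m a_i(\sigma)\,.
\end{equation}
\end{proposition}

\begin{proof}
Write $\dlog f=df/f$. Since $\sum_ic_i=0$, we have
\[
\eta:=\sum_ic_i\dlog q_{i+1}=\sum_ic_i\dlog(q_{i+1}/q_1)\,.
\]
By the first expression and Lemma~\ref{lem:zeros}, the residues of $\eta$ outside $\Sigma$ add up to $n|\Sigma|\sum_i\tau_{k_i}$.

We compute the residue at $\sigma\in\Sigma$ from the second expression. Each $q_i-q_1$ has pole order at most $n/2$. If $n$ is odd, then $\eta$ is regular at $\sigma$ and all $a_i(\sigma)$ vanish. If $n$ is even, choose a local parameter $u$ and write
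\[
q_1=\alpha u^{-n}+\cdots\,,\qquad q_i-q_1=b_iu^{-n/2}+\cdots\,,
\]
where $b_i$ may be zero. Then $a_i(\sigma)=(b_i-b_{i+1})^2/\alpha$, and
\[
\operatorname{Res}_\sigma\eta=\frac n{2\alpha}\sum_i(b_i-b_{i+1})b_{i+1}
=-\frac n{4\alpha}\sum_i(b_i-b_{i+1})^2=-\frac n4\sum_ia_i(\sigma)\,.
\]
The residues of $\eta$ add up to zero, which gives \eqref{eq:identity}.
\end{proof}

For the MNT family, \eqref{eq:identity} reads $\frac12+0=\frac14(1+1)$. In general the numbers $a_i(\sigma)$ are nonnegative by Lemma~\ref{lem:zeros}. So a family of any length in which some $t_i^2/q_i$ does not tend to $0$ has an embedding degree $k_j$ with $\mu(k_j)=1$.

\section{Integrality for two-cycles}\label{sec:integrality}

Until the end of Section~\ref{sec:consequences} we take $m=2$ and write
\[
p=q_1\,,\qquad q=q_2\,,\qquad c=p-q\,,\qquad a(\sigma)=a_1(\sigma)=a_2(\sigma)\,.
\]
Thus $q$ divides $\Phi_{k_1}(c)$ and $p$ divides $\Phi_{k_2}(-c)$ in $\cO$. The identity \eqref{eq:identity} becomes
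\begin{equation}\label{eq:two}
\frac1{|\Sigma|}\sum_{\sigma\in\Sigma}a(\sigma)=2(\tau_{k_1}+\tau_{k_2})\,.
\end{equation}
This alone allows infinitely many pairs of embedding degrees with $a(\sigma)\ne0$, such as $(14,14)$ with $a(\sigma)=2/3$. The next result excludes such fractional values.

\begin{proposition}\label{prop:integral}
In an algebraic family of numerical $2$-cycles, $c$ is integral over $\Z[p]$. If $n=s\deg c$ for an integer $s$, then the value of $c^s/p$ at each $\sigma\in\Sigma$ is a nonzero algebraic integer.
\end{proposition}

The reason is that $p$ is a root of unity at the zeros of $q$, that $q$ is one at the zeros of $p$, and that $p/q=1$ at the poles. In other words, all tame symbols of the pair $(p,q)$ are roots of unity. Curves with this property are called \emph{tempered} in the theory of Mahler measure \cite{brv}. They include the $A$-polynomial curves of knots, for which Cooper and Long proved an analogous integrality statement \cite{cl}. The identity \eqref{eq:moment} below is a local form of Weil reciprocity, known in tropical geometry as the Menelaus condition \cite{mik}. Our proof does not rely on these works.

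\begin{lemma}\label{lem:ultra}
Let $L$ be an algebraically closed field with a non-archimedean absolute value. Let $p,q\in L(x)$ be nonconstant functions with the same divisor of poles. Suppose that $|q|=1$ at every zero of $p$, that $|p|=1$ at every zero of $q$, and that $|p/q|=1$ at every pole. If $P\in\PP^1(L)$ and $|p(P)|\le1$, then $|q(P)|\le1$.
\end{lemma}

\begin{proof}
Suppose that $|p(P)|\le1<|q(P)|$. Then $P$ is not a zero or pole of either function. After a change of coordinate we may assume that $P=\infty$. Put
\[
v_\infty=(\log|p(\infty)|,\ \log|q(\infty)|)\in\R^2\,.
\]
This vector is nonzero, and it is not a positive multiple of $(-1,0)$, $(0,-1)$ or $(1,1)$.

Let $S\subset L$ be the set of zeros and poles of $p$ and $q$. For $s\in S$ put
\[
w_s=(\ord_sp,\ \ord_sq)\,,\qquad u_s=v_\infty+\sum_{s'\in S\setminus\{s\}}w_{s'}\log|s-s'|\,.
\]
For $B\subseteq S$ write $w(B)=\sum_{s\in B}w_s$. Note that $w(S)=0$. The entries of $u_s$ are the logarithms of the absolute values of the leading coefficients of $p$ and $q$ at $s$. So the three hypotheses say that
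\begin{equation}\label{eq:leaf}
\det(w_s,u_s)=0\qquad\text{for all }s\in S\,.
\end{equation}

For $s\in S$ and $r\in\R$, with the convention $\log0=-\infty$, define
\[
B(s,r)=\{s'\in S:\log|s-s'|\le r\}\,,\qquad
v_s(r)=v_\infty+\sum_{s'\in S}w_{s'}\max(r,\log|s-s'|)\,.
\]
The path $v_s$ is continuous and piecewise linear, with right derivative $w(B(s,r))$. For large $r$ it equals $v_\infty$. For very negative $r$ it equals $u_s+rw_s$, which by \eqref{eq:leaf} is a positive multiple of $(-1,0)$, $(0,-1)$ or $(1,1)$.

We claim that
\begin{equation}\label{eq:moment}
\det\bigl(w(B(s,r)),\,v_s(r)\bigr)=0\,.
\end{equation}
To see this, add the equations \eqref{eq:leaf} over the points of $B=B(s,r)$. The terms that involve two points of $B$ cancel in pairs, because the determinant is antisymmetric. If $s_1\in B$ and $s'\notin B$, then $|s_1-s'|=|s-s'|$. Hence
\[
\det\Bigl(w(B),\ v_\infty+\sum_{s'\notin B}w_{s'}\log|s-s'|\Bigr)=0\,.
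\]
The second vector is $v_s(r)-rw(B)$, so \eqref{eq:moment} follows.

By \eqref{eq:moment}, each linear piece of $v_s$ lies on a line through the origin. So the direction of $v_s$ is constant on every interval on which $v_s$ does not vanish. The directions at the two ends of $\R$ differ, and hence $v_s$ has a largest zero $r_s$. For $r>r_s$ the vector $v_s(r)$ is a positive multiple of $v_\infty$. Put $B_s=B(s,r_s)$. Taking the right derivative at $r_s$, we find that $w(B_s)$ is a positive multiple of $v_\infty$.

If $s'\in B_s$, the ultrametric inequality gives $v_{s'}(r)=v_s(r)$ for all $r\ge r_s$. Thus $r_{s'}=r_s$ and $B_{s'}=B_s$. The distinct sets $B_s$ therefore partition $S$. Adding over them shows that $w(S)=0$ is a positive multiple of $v_\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:integral}]
The extension $\Q(x)/\Q(p)$ has degree $N=n|\Sigma|$. Let
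\[
G(p,T)=T^N+g_1(p)T^{N-1}+\dots+g_N(p)
\]
be the characteristic polynomial of $c$ in this extension. Every pole of $c$ is a pole of $p$, so the $g_j$ are polynomials over $\Q$. For $\lambda$ in an algebraically closed field of characteristic zero, the roots of $G(\lambda,T)$ are the values of $c$ at the points where $p=\lambda$.

Fix a prime $\ell$. By Lemmas~\ref{lem:param} and~\ref{lem:zeros}, we may apply Lemma~\ref{lem:ultra} over $\overline{\Q}_\ell$. If $|\lambda|\le1$, it shows that all roots of $G(\lambda,T)$ have absolute value at most $1$. Hence $|g_j(\lambda)|\le1$ whenever $|\lambda|\le1$. The residue field is infinite, so the coefficients of $g_j$ are $\ell$-adic integers. This holds for every $\ell$, and therefore $G$ has integer coefficients.

Now let $n=s\deg c$ and $A=(c^s/p)(\sigma)$, which is nonzero. As $\lambda\to\infty$ in $\C$, the roots of $G(\lambda,T)$ are $O(|\lambda|^{1/s})$. Thus $\deg g_j\le j/s$. Let $\gamma_i\in\Z$ be the coefficient of $p^i$ in $g_{si}$. Dividing $G(p,c)=0$ by $c^N$ and evaluating at $\sigma$ gives
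\[
1+\sum_{i=1}^{N/s}\gamma_iA^{-i}=0\,.
\]
So $A$ is an algebraic integer.
\end{proof}

Genus zero is essential here. For any nonzero rational $h$, the curve $hpq=\Phi_{12}(p-q)$ satisfies both divisibility conditions, and $c^2/p$ tends to $\pm\sqrt h$ at infinity.

\section{Two-cycles of arbitrary embedding degrees}\label{sec:two}

In this section we prove Theorem~\ref{thm:main}. When $a(\sigma)\neq0$, the identity \eqref{eq:two} and Proposition~\ref{prop:integral} will leave two possibilities: one embedding degree is $6$, or both are $10$. We treat these first. The first lemma is a version for families of a result of Karabina and Teske \cite{kt}.

\begin{lemma}\label{lem:six}
If $k_1=6$, then $k_2=4$ and every member of the family satisfies \eqref{eq:mnt}.
\end{lemma}

\begin{proof}
The function $h=\Phi_6(c)/q\in\cO$ has no poles, so it is constant. Evaluating it at a member shows that it is a positive odd integer, because $c^2-c+1$ is odd. Then $p=(c^2+(h-1)c+1)/h$. At a zero of $p$ the value of $c$ is not real, so $(h-1)^2<4$ and $h=1$. Thus \eqref{eq:mnt} holds on the whole curve. At a zero of $p$ we have $q^2=c^2=-1$, so $k_2=4$.
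\end{proof}

\begin{lemma}\label{lem:ten}
There is no algebraic family of numerical $(10,10)$-cycles with $a(\sigma)=1$.
\end{lemma}

\begin{proof}
Suppose there is one. Put $h=c^2+1-q$ and $f=h^2-hc-c^2$. In $\cO$ we have
\begin{align*}
f&\equiv(c^2+1)(c^2-c+1)-c^2=\Phi_{10}(c)\equiv0\pmod q\,,\\
f&\equiv(c^2+c+1)(c^2+1)-c^2=\Phi_{10}(-c)\equiv0\pmod p\,.
\end{align*}
Since $p$ and $q$ have no common zero, $pq$ divides $f$. As $a(\sigma)=1$, the pole order of $h$ is less than $n$, so that of $f$ is less than $2n=\deg pq$. Hence $f=0$. But then $h/c\in\Q(x)$ is a root of $T^2-T-1$, which is impossible.
\end{proof}

The next lemma handles condition (c).

\begin{lemma}\label{lem:small}
Consider a polynomial family of numerical $2$-cycles, and let $d=\deg c$. If $d$ divides $n$, or if all roots of $c$ are real, then $n=2d$.
\end{lemma}

\begin{proof}
Suppose first that all roots of $c$ are real. The form $c^{-1}\dlog(p/q)$ is regular at infinity. Its residues at the zeros of $q$ and of $p$ add up to $-n\tau_{k_1}$ and $-n\tau_{k_2}$ respectively. Since $p/q=1+c/q$, the residue theorem gives
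\[
n(\tau_{k_1}+\tau_{k_2})=\sum_{c(P)=0}\frac{\ord_Pc}{q(P)}\,.
\]
The right side is positive by Lemma~\ref{lem:zeros}. So $a(\infty)\ne0$ by \eqref{eq:two}, and $n=2d$.

Now suppose that $n=(r+1)d$ for an integer $r\ge2$. By Proposition~\ref{prop:integral}, $A=(c^{r+1}/p)(\infty)$ is a nonzero integer. Let $k^*$ be the order of $-\zeta$, where $\zeta$ has order $k_2$. The finite residues of $c^j\dlog(p/q)$ add up to $n(\tau_{k^*}(j)-\tau_{k_1}(j))$. The function $p/q-1=c/q$ vanishes to order $rd$ at infinity. So the residue there is $0$ for $j<r$ and $rdA$ for $j=r$. Hence
\begin{equation}\label{eq:higher}
\tau_{k_1}=\tau_{k^*}\,,\qquad\tau_{k_1}(r)-\tau_{k^*}(r)=\frac{rA}{r+1}\,.
\end{equation}

Since $q\mid\Phi_{k_1}(c)$ and $p\mid\Phi_{k^*}(c)$, both $\varphi(k_1)$ and $\varphi(k^*)$ exceed $r$. So a root of unity of order $k_1$ or $k^*$ does not have a rational $r$-th power. Each of $\tau_{k_1}(r)$ and $\tau_{k^*}(r)$ is therefore $0$ or the reciprocal of an even integer. By \eqref{eq:higher} they differ by at least $2/3$, and $|A|=1$. Thus we can write $\{k_1,k^*\}=\{k,k'\}$ so that
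\[
\tau_k(r)=\pm\tfrac12\qquad\text{and}\qquad\bigl(r,\tau_{k'}(r)\bigr)=\bigl(2,\mp\tfrac16\bigr)\ \text{ or }\ \bigl(3,\mp\tfrac14\bigr)\,.
\]
If $r=2$, then $k=12$, so $\tau_{k'}(2)=-\frac16$ and $k'\in\{7,14\}$. If $r=3$, then $k\in\{9,18\}$ and $k'\in\{5,10,15,30\}$. In both cases $\tau_k=0\ne\tau_{k'}$, contrary to \eqref{eq:higher}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each assumption implies that the numbers $a(\sigma)$ are nonzero. For (a) this holds because every limit point of $t^2/p$ is some $a(\sigma)$. For (b) it follows from \eqref{eq:two}, and for (c) from Lemma~\ref{lem:small}.

So $n=2\deg c$, and the $a(\sigma)$ are positive by Lemma~\ref{lem:zeros}. They are algebraic integers by Proposition~\ref{prop:integral}. Their product is rational, so it is a positive integer. By \eqref{eq:two} and the inequality of arithmetic and geometric means,
\[
\tau_{k_1}+\tau_{k_2}\ge\tfrac12\,,
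\]
with equality only if every $a(\sigma)$ is $1$. By \eqref{eq:tau}, either one embedding degree is $6$, or both are $10$ and equality holds. Lemma~\ref{lem:ten} excludes the second case. In the first, apply Lemma~\ref{lem:six} after exchanging $p$ and $q$ if necessary.
\end{proof}

\section{Two-cycles beyond a single family}\label{sec:consequences}

We give two consequences of Theorem~\ref{thm:main}. In the first we fix a plane curve and let the embedding degrees vary.

\begin{corollary}\label{cor:growth}
Let $F\in\Z[X,Y]$ be nonzero and let $\varepsilon>0$. There is $\kappa>0$ such that, apart from finitely many pairs $(p,q)$, every non-MNT $(k_1,k_2)$-cycle of elliptic curves with $F(p,q)=0$ and $|t|\ge\varepsilon\sqrt p$ satisfies
\[
\max(\varphi(k_1),\varphi(k_2))\ge\kappa\log p\,.
\]
\end{corollary}

\begin{proof}
We may assume that $f_1=F(X,0)$ and $f_2=F(0,X)$ are nonzero. The prime $q$ divides $f_1(p)$ and $\Phi_{k_1}(p)$, so it divides the resultant of $\Phi_{k_1}$ and $f_1$. If $\Phi_{k_1}\nmid f_1$, this gives $q\le M^{\varphi(k_1)}$, where $M$ is the sum of the absolute values of the coefficients of $F$. Likewise $p\le M^{\varphi(k_2)}$ if $\Phi_{k_2}\nmid f_2$.

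Only finitely many pairs $(k_1,k_2)$ remain, and we may assume $k_1,k_2\ge3$. For each pair, Theorem~\ref{thm:main}(a) shows that every component of $F=0$ contains finitely many non-MNT numerical cycles with $|t|\ge\varepsilon\sqrt p$.
\end{proof}

In the second we fix the embedding degrees and allow arbitrary $(p,q)$. This result is conditional on the following case of Vojta's conjecture \cite[Conjecture 3.4.3]{vojta}. Let $V$ be a smooth projective surface over $\Q$, let $\Delta$ be a normal crossings divisor, let $H$ be a big divisor, and let $\delta>0$. Then the rational points outside some proper closed subset satisfy
\begin{equation}\label{eq:vojta}
\lambda_{\Delta,\infty}+h_{K_V}\le\delta h_H+O(1)\,,
\end{equation}
where $\lambda_{\Delta,\infty}$ is the archimedean local height. We apply it to a blow-up, following the method of Silverman \cite{silverman}.

\begin{corollary}\label{cor:vojta}
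Assume Vojta's conjecture, and fix $k_1,k_2\ge3$. For each $\varepsilon>0$, only finitely many non-MNT numerical $(k_1,k_2)$-cycles have $|t|\ge\varepsilon\sqrt p$. If $\tau_{k_1}+\tau_{k_2}\ne0$, there are only finitely many non-MNT numerical $(k_1,k_2)$-cycles in all.
\end{corollary}

\begin{proof}
View a numerical cycle as a point $(p:q:1)\in\PP^2$. Let $V$ be the blow-up of $\PP^2$ along the three disjoint reduced finite subschemes
\[
\{q=\Phi_{k_1}(p)=0\}\,,\qquad\{p=\Phi_{k_2}(q)=0\}\,,\qquad\{(1:1:0)\}\,,
\]
with exceptional divisors $W_1,W_2,W_3$. Let $\Delta=H$ be the total transform of the line at infinity. It is reduced with normal crossings, and $K_V=-3H+W_1+W_2+W_3$.

At a numerical cycle, both $\lambda_{\Delta,\infty}$ and $h_H$ equal $\log p+O(1)$. The finite places give
\[
h_{W_1}\ge\log\gcd(q,\Phi_{k_1}(p))-O(1)=\log q-O(1)\,,
\]
and likewise $h_{W_2}\ge\log p-O(1)$. The archimedean place and the Hasse bound give $h_{W_3}\ge\frac12\log p-O(1)$. So the left side of \eqref{eq:vojta} is at least $\frac12\log p-O(1)$. Taking $\delta=\frac14$, we see that the numerical cycles lie on finitely many curves. Now apply Theorem~\ref{thm:main} to each curve.
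\end{proof}

\section{Longer cycles}\label{sec:long}

In this section all families are polynomial, and we write $a_i=a_i(\infty)=\lim t_i^2/q_i$. We call the pair $(q_i,q_{i+1})$ the $i$-th \emph{step}. Following \cite{fst}, a step is \emph{complete} if $4q_i-t_i^2=Dy^2$ for some positive integer $D$ and some $y\in\Q[x]$. The Barreto--Naehrig family is an example. A step is of \emph{MNT type} if $k_i\in\{4,6\}$ and $q_{i+1}=\Phi_{k_i}(c_i)$. At odd prime values, such a step gives the MNT4 or MNT6 curves of Table~\ref{tab:known}, whose cycles are classified in \cite{ccw}.

\begin{theorem}\label{thm:long}
Consider a polynomial family of numerical cycles of any length and any embedding degrees, with each $q_i$ irreducible over $\Q$. Suppose that every step either is complete with trace of full degree, or is obtained by substituting a polynomial into a row of Table~\ref{tab:known}. Then every step is of MNT type.
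\end{theorem}

We first show that complete steps with trace of full degree have $a_i\ge1$. We then study families in which $a_i\ge1$ for all $i$.

For a complete step put $\pi=(t_i+y\sqrt{-D})/2\in\Q(\sqrt{-D})[x]$, and let a bar denote complex conjugation of coefficients. Then
\[
q_i=\pi\bar\pi\,,\qquad q_{i+1}=(\pi-1)(\bar\pi-1)\,.
\]
Let $\lambda$ be the leading coefficient of $\pi$, and put $\omega=\bar\lambda/\lambda$.

\begin{lemma}\label{lem:complete}
For a complete step, $\omega$ is a root of unity, and $a_i=2+\omega+\bar\omega$ is an integer.
\end{lemma}

\begin{proof}
Let $d=n/2=\deg\pi$. At the $d$ roots of $\pi-1$ we have $\bar\pi=q_i$, and these values $\zeta_1,\dots,\zeta_d$ are primitive $k_i$-th roots of unity. So the resultant of $\pi-1$ and $\bar\pi-1$ is
\[
R=\lambda^d\prod_j(\zeta_j-1)\ne0\,.
\]
Conjugation exchanges the two polynomials, so $\bar R=\pm R$. On the other hand, $\bar R/R=\omega^d\prod_j(-\zeta_j^{-1})$. Hence $\omega$ is a root of unity in $\Q(\sqrt{-D})$. Finally, $a_i=(\lambda+\bar\lambda)^2/(\lambda\bar\lambda)=2+\omega+\bar\omega$.
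\end{proof}

We also need a consequence of Newton's identities. Let $y$ be a polynomial of degree $d\geq1$, and let $f=\beta y+g$ with $\beta$ constant and $\deg g<d$. The power sums of degree less than $d$ of the roots of $y-z$ do not depend on $z$. Hence, counting roots with multiplicity,
\begin{equation}\label{eq:fibre}
\frac1d\sum_{y(P)=z}f(P)=\beta z+\gamma\,,
\end{equation}
where $\gamma$ is independent of $z$ and lies in the field of coefficients.

\begin{proposition}\label{prop:long}
Consider a polynomial family with $a_i\ge1$ for all $i$. Either every step is of MNT type, or $k_i=10$ and $a_i=1$ for all $i$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:identity} gives $\sum_i(\tau_{k_i}-a_i/4)=0$. If $k_i=6$, then $a_i=\Phi_6(c_i)/q_{i+1}$ is a positive odd integer, as in Lemma~\ref{lem:six}. So by \eqref{eq:tau}, a summand is positive only if $(k_i,a_i)=(6,1)$, and zero only if $(k_i,a_i)=(10,1)$. We may therefore assume that some step has $(k_i,a_i)=(6,1)$. For this step, $q_i=c_i^2+1$.

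We now go backwards around the cycle. All $c_j$ have degree $d=n/2$. Suppose that $q_{j+1}$ equals $y^2+1$ or $y^2+y+1$ for some $y\in\Q[x]$. Write $c_j=\beta y+g$ with $\deg g<d$, so that $\beta^2=a_j\ge1$. It suffices to show that the $j$-th step is of MNT type, because then $q_j$ equals $c_j^2+c_j+1$ or $c_j^2+1$ and the argument can be repeated.

\emph{Case $q_{j+1}=y^2+1$.} By \eqref{eq:fibre}, the mean of $c_j$ on the fibre $y=\sqrt{-1}$ is $\beta\sqrt{-1}+\gamma$ with $\gamma\in\Q$. This is a mean of primitive $k_j$-th roots of unity, and it has absolute value at least $1$. So $\beta=\pm1$, $\gamma=0$, and all these roots equal $\beta\sqrt{-1}$. Thus $k_j=4$ and $q_{j+1}=\Phi_4(c_j)$.

\emph{Case $q_{j+1}=y^2+y+1$.} Let $\zeta_3$ be a primitive cube root of unity. The mean of $c_j$ on the fibre $y=\zeta_3$ has imaginary part $\pm\beta\sqrt3/2$. The multiset of values of $c_j$ on this fibre is stable under the absolute Galois group of $\Q(\zeta_3)$. So the mean is a convex combination of the means of the orbits of this group on the primitive $k_j$-th roots of unity. These orbit means are
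\[
\tau_{k_j}\ \text{ if }3\nmid k_j\,,\qquad0\ \text{ if }9\mid k_j\,,\qquad\zeta_3^{\pm1}\tau_{k_j/3}\ \text{ otherwise}\,.
\]
Since $|\beta|\ge1$, we get $|\beta|=1$ and $k_j\in\{3,6\}$. Hence $q_{j+1}=\Phi_{k_j}(c_j)$.

It remains to exclude $k_j=3$. In that case $q_j=(c_j+1)^2$ divides $\Phi_{k_{j-1}}(c_{j-1})$. Cyclotomic polynomials are squarefree, so $c_j+1$ divides the derivative of $c_{j-1}$. This is impossible, as their degrees are $d$ and $d-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
By Table~\ref{tab:known} and Lemma~\ref{lem:complete}, we have $a_i\ge1$ for all $i$. By Proposition~\ref{prop:long}, we need only exclude the case where $k_i=10$ and $a_i=1$ for all $i$. No row of Table~\ref{tab:known} has these values, so every step is complete. By Lemma~\ref{lem:complete}, its invariant $\omega$ is a primitive cube root of unity. Thus every step has CM field $K=\Q(\sqrt{-3})$.

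Let $\pi_1,\pi_2\in K[x]$ belong to the first two steps, so that $q_2=(\pi_1-1)(\bar\pi_1-1)=\pi_2\bar\pi_2$. As $q_2$ is irreducible over $\Q$, these factors are irreducible over $K$. After conjugating $\pi_2$ if necessary, we have $\pi_2=\epsilon(\pi_1-1)$ with $\epsilon\in K$ and $|\epsilon|=1$.

The polynomial $\Phi_{10}$ is irreducible over $K$. So for $i=1,2$, the mean of $\bar\pi_i$ on the fibre $\pi_i=1$ is $\tau_{10}=\frac14$. The fibre $\pi_2=0$ is the fibre $\pi_1=1$, so the mean of $\bar\pi_2$ on it is $-\frac34\bar\epsilon$. Applying \eqref{eq:fibre} to $y=\pi_2$ and $f=\bar\pi_2$, we find that the second step has
\[
\omega=\tfrac14+\tfrac34\bar\epsilon\,.
\]
Since $|\omega|=|\epsilon|=1$, this forces $\omega=1$, a contradiction.
\end{proof}

\section{Cycles from the known families}\label{sec:known}

When all curves come from Table~\ref{tab:known}, we can also exclude cycles that belong to no family of cycles. Novotn\'y \cite{nov} studies the closely related question of $2$-chains among these curves.

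\begin{proposition}\label{prop:known}
If every curve in a cycle belongs to a family in Table~\ref{tab:known}, then every curve in the cycle is an MNT4 or MNT6 curve.
\end{proposition}

\begin{proof}
The field size $Q$ of each curve is the order of its predecessor. We exclude the other three families in turn.

\emph{Freeman curves.} Here $Q\equiv3\pmod5$. The parameter $x$ is even because $Q$ is an odd prime, so $Q\equiv3\pmod4$. Also $x\ne0$ because the order is prime. Orders of MNT3, MNT4 and Freeman curves are never $3$ modulo $5$, and orders of BN curves are $1$ modulo $4$. If $Q$ were an MNT6 order, then $4Q-3$ would be a square. But for $s=10x^2+5x+3$ we have
\[
4Q-3=s^2+5x(3x+2)=(s+1)^2-(5x^2+7)\,,
\]
which lies strictly between $s^2$ and $(s+1)^2$. So the cycle has no Freeman curve.

\emph{MNT3 curves.} Here $Q\equiv11\pmod{12}$. Orders of MNT3, MNT6 and BN curves are never $2$ modulo $3$, and orders of MNT4 curves are never $3$ modulo $4$. So the cycle has no MNT3 curve.

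\emph{BN curves.} Here $x\ne0$, and $Q=s^2+3x^2$ for $s=6x^2+3x+1$. Thus $s^2+1<Q<s^2+s+1$. No number of the form $y^2+1$ or $y^2+y+1$ lies in this range, so the predecessor is again a BN curve. Then all curves are BN curves, and the field sizes strictly decrease around the cycle, which is impossible.
\end{proof}

\end{document}
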